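\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{fait}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\monster}{\mathcal U}

\title{A short proof of Simon's theorem on VC-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon proved that if the translates of a closed subset of a second countable locally compact group form a family of finite VC-dimension, then its border is Haar null, and that the same holds for certain other Borel sets. We obtain both statements at once from two applications of Steinhaus' theorem for several sets. The proof uses nothing about VC-dimension beyond its definition. Generic compact domination follows directly.
\end{abstract}

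Let $G$ be a locally compact group with a left Haar measure $\mu$, and let $X\subseteq G$. A finite set $F\subseteq G$ is \emph{shattered} by the left translates of $X$ if each subset of $F$ has the form $F\cap gX$ with $g\in G$. The translates have \emph{finite VC-dimension} if the size of such an $F$ is bounded. Simon \cite{Simon} discovered that this combinatorial condition forces the border $\partial X=\overline X\cap \overline{X^c}$ to be small. The purpose of this note is to give a short proof of his theorem, in the following form.

\begin{thm}\label{th_main}
Let $G$ be locally compact and $\sigma$-compact (for instance, second countable). Let $X\subseteq G$ be a measurable set whose left translates have finite VC-dimension. Suppose that one of the following holds:

\smallskip
{\rm (a)} $X$ is closed;

{\rm (b)} for each $Y\in\{X,X^c\}$, every open set meeting $Y$ meets it in a set of positive measure.

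\smallskip\noindent
Then $\mu(\partial X)=0$.
\end{thm}

This contains \cite[Theorem 0.1]{Simon}, where $G$ is second countable and where, in case (b), both $X$ and $X^c$ are also required to be $F_\sigma$.

The original proof has two parts. The first treats a pair of disjoint open sets, and builds independent translates one point at a time, by two nested inductions and Steinhaus' theorem. The second reduces to open sets by showing that $X$ has enough interior points. It rests on the Vapnik--Chervonenkis theorem on $\epsilon$-approximations, on the universal measurability of analytic sets and on the Baire category theorem. Fuhrmann, Glasner, J\"ager and Oertel \cite[Proposition 3.3]{FGJO} proved a stronger form of the first part, producing an infinite independent family, by an inductive construction with measure estimates. They too work with open sets and their closures, so their result does not replace the second part.

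Here both parts are replaced by one observation. Instead of choosing points of $G$ one after the other, we look at all $n$-tuples at once. If the theorem fails, there is a non-empty open set of tuples in which each of the $2^n$ membership patterns is realized on a dense open subset. Finitely many dense open sets have a common point, and such a point is a shattered tuple. We never need to find interior points of $X$.

The idea of contradicting finite VC-dimension by Steinhaus' theorem and small perturbations is Simon's, as is the use of the points near which a set has positive measure. Our one lemma is a routine variant of Steinhaus' theorem, proved by the classical convolution argument (see \cite{Weil}), and we claim no novelty for it. There is also an older relative of the theorem in the work of Talagrand \cite{Tal}, who characterizes Riemann-measurable functions on a compact group, under a set-theoretic hypothesis, by a measurability property of their translates.

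Simon's motivation was the generic compact domination conjecture of Hrushovski and Pillay \cite{HP}. His theorem has since been used by Conant and Pillay \cite{CP} on the way to arithmetic regularity for sets of bounded VC-dimension; Conant and Terry \cite{CT} later found a route to that application which bypasses the theorem. The proof of Theorem \ref{th_main} occupies Sections 1 and 2. In Section 3, the only one requiring model theory, we recover generic compact domination.

\section{Preliminaries}

In this section and the next, $G$ is a Hausdorff, locally compact, $\sigma$-compact group. We use the basic properties of Haar measure: it is regular, finite on compact sets and positive on non-empty open sets. In particular, every set of positive measure contains a compact set of positive measure.

The \emph{support} of a measurable set $Y\subseteq G$ is
$$Y^*=\{x\in G : \mu(U\cap Y)>0 \text{ for every open }U\ni x\}.$$
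This is a closed subset of $\overline Y$. Thus $Y^*=\overline Y$ whenever $Y\subseteq Y^*$, and in particular whenever $Y$ is open. Moreover $Y\setminus Y^*$ is null, since any compact subset of it is covered by finitely many open sets that meet $Y$ in a null set.

We recall two textbook facts, with their proofs.

\begin{fait}\label{fact_haar}
Let $A,B\subseteq G$ be compact. Then:
\begin{enumerate}
\item $\int_G \mu(A\cap xB^{-1})\,d\mu(x)=\mu(A)\mu(B)$;
\item $\mu(xB\mathbin{\triangle} yB)\to 0$ as $y\to x$.
\end{enumerate}
\end{fait}
\begin{proof}
We have $g\in xB^{-1}$ if and only if $x\in gB$. By Fubini's theorem for Radon measures, applied to the compact set $\{(g,x):g\in A,\ x\in gB\}$, the integral in 1 equals $\int_A\mu(gB)\,d\mu(g)=\mu(A)\mu(B)$.

For 2, take an open $V\supseteq B$ with $\mu(V\setminus B)<\epsilon$. For $y$ near $x$ we have $x^{-1}yB\subseteq V$, so $\mu(xB\mathbin{\triangle} yB)=2\mu(x^{-1}yB\setminus B)<2\epsilon$.
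\end{proof}

Let $G$ act on the Cartesian power $G^n$ by $g\cdot(x_1,\ldots,x_n)=(gx_1,\ldots,gx_n)$. For $A\subseteq G$ and $B\subseteq G^n$, write $A\cdot B=\{g\cdot x: g\in A,\ x\in B\}$.

\begin{lemme}[Steinhaus' theorem for several sets]\label{lem_steinhaus}
If $A_0,\ldots,A_n\subseteq G$ have positive measure, then $A_0\cdot(A_1\times\cdots\times A_n)$ has non-empty interior in $G^n$.
\end{lemme}
\begin{proof}
We may assume that the $A_i$ are compact. For $x\in G^n$, put
$$f(x)=\mu(A_0\cap x_1A_1^{-1}\cap\cdots\cap x_nA_n^{-1}).$$
If $g$ lies in this intersection, then $g\in A_0$ and $x\in g\cdot(A_1\times\cdots\times A_n)$. It therefore suffices to see that $\{f>0\}$ is open and non-empty. The function $f$ is continuous by Fact \ref{fact_haar}(2), because
$$|f(x)-f(y)|\leq \sum_{i=1}^n\mu(x_iA_i^{-1}\mathbin{\triangle} y_iA_i^{-1}).$$
It is not identically zero: by Fact \ref{fact_haar}(1), integrating it in $x_n,\ldots,x_1$ in turn gives $\mu(A_0)\cdots\mu(A_n)>0$.
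\end{proof}

\section{VC-sets in locally compact groups}

We keep the terminology of \cite{Simon}.

\begin{defi}
A \emph{VC-set} is a subset of $G$ whose left translates have finite VC-dimension.
\end{defi}

The natural statement is about supports, and needs no topological assumption on $X$.

\begin{thm}\label{th_support}
If $X\subseteq G$ is a measurable VC-set, then $\Delta=X^*\cap (X^c)^*$ has measure $0$.
\end{thm}
\begin{proof}
Suppose that $\mu(\Delta)>0$ and let $n\geq 1$. We will find a shattered set of size $n$. By Lemma \ref{lem_steinhaus}, the set $G\cdot(\Delta\times\cdots\times\Delta)$ contains a non-empty open set $W\subseteq G^n$. For $I\subseteq\{1,\ldots,n\}$, let
$$P_I=\bigl\{x\in G^n : \text{for some }g\in G,\ \{i: x_i\in gX\}=I\bigr\}.$$

\underline{Claim}: Every non-empty open $O\subseteq W$ contains a non-empty open subset of $P_I$.

Proof: Pick a point of $O$ and write it as $g\cdot(d_1,\ldots,d_n)$ with all $d_i\in\Delta$. By continuity of the action, there are open sets $U\ni g$ and $U_i\ni d_i$ such that $U\cdot(U_1\times\cdots\times U_n)\subseteq O$. Let $A_i=U_i\cap X$ for $i\in I$ and $A_i=U_i\cap X^c$ for $i\notin I$. Then
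$$U\cdot(A_1\times\cdots\times A_n)\subseteq O\cap P_I,$$
as $ua_i\in uX$ if and only if $a_i\in X$. Each $A_i$ has positive measure because $d_i\in\Delta$. So the left-hand side has non-empty interior by Lemma \ref{lem_steinhaus}, and the claim is proved.

\smallskip
Starting from $W$ and applying the claim once for each $I$, we reach a non-empty open set contained in every $P_I$. Let $x$ be one of its points. The $x_i$ are distinct, since $x\in P_{\{i\}}$ for each $i$, and $\{x_1,\ldots,x_n\}$ is shattered by the left translates of $X$. As $n$ was arbitrary, $X$ is not a VC-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\Delta$ be the null set of Theorem \ref{th_support}. In case (b), we have $\overline X=X^*$ and $\overline{X^c}=(X^c)^*$, so $\partial X=\Delta$. In case (a), $X^c$ is open, so
$$\partial X=X\cap (X^c)^*\subseteq \Delta\cup(X\setminus X^*),$$
which is null.
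\end{proof}

Simon gives an example of a countable VC-set in $\mathbb R$ whose border has positive measure, so some hypothesis such as (a) or (b) is needed. Theorem \ref{th_support} shows that null sets are the only obstruction: every measurable VC-set $X$ differs by a null set from a closed set with null border, namely $X^*$. Indeed, $X\setminus X^*$ and $X^*\setminus X\subseteq\Delta\cup(X^c\setminus (X^c)^*)$ are null, and $\partial (X^*)\subseteq\Delta$ because the closed set $(X^c)^*$ contains $G\setminus X^*$.

\section{Generic compact domination}

We finish with the application for which the theorem was first proved. The argument is that of \cite[Section 3]{Simon}, with two shortcuts. Theorem \ref{th_support} holds in every compact group, so we do not pass to a countable language. It is also stated in terms of supports, so we do not need the topological border.

Let now $G$ be a definably amenable group definable in an NIP theory, with monster model $\monster$. Let $h$ be the normalized Haar measure on the compact group $K=G/G^{00}$, and write $\bar g$ for the class of $g\in G(\monster)$. The canonical map $\pi:S_G(\monster)\to K$ is continuous and satisfies $\pi(g\cdot q)=\bar g\,\pi(q)$. For a definable set $\theta\subseteq G$, let $[\theta]$ be the corresponding clopen set of types. We use the following construction from \cite{CS}, which extends one in \cite{HP}.

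\begin{fait}
Let $p\in S_G(\monster)$ be invariant under left translation by $G^{00}$. For each definable $\theta\subseteq G$, the set $d_p(\theta)=\{\bar g\in K:\theta\in g\cdot p\}$ is measurable, and $\mu_p(\theta)=h(d_p(\theta))$ defines a left-invariant Keisler measure on $G$.
\end{fait}

Such a type $p$ is \emph{almost periodic} if $\mu_p(\theta)>0$ for all $\theta\in p$. Fix an almost periodic $p$ with $\pi(p)=1$, and let $S=\overline{G\cdot p}$. When $G$ is fsg, $S$ is the set of all generic types, and the next statement is the conjecture from \cite{HP}.

\begin{thm}[{\cite[Theorem 3.2]{Simon}}]
For every definable $\phi\subseteq G$, the set $E_\phi=\pi(S\cap[\phi])\cap\pi(S\cap[\neg\phi])$ has Haar measure $0$.
\end{thm}
\begin{proof}
Let $X=d_p(\phi)$, so that $X^c=d_p(\neg\phi)$.

\smallskip
\underline{Claim 1}: $X$ is a VC-set in $K$.

Proof: Suppose that $\bar k_i\in\bar g_IX\iff i\in I$, for all $i\in\{1,\ldots,n\}$ and $I\subseteq\{1,\ldots,n\}$. Let $a$ realize $p$ over a small model containing the $k_i$, the $g_I$ and the parameters of $\phi$ and $G$. Then $\phi(g_I^{-1}k_ia)$ holds exactly when $i\in I$. So the translates of $\phi$ shatter $\{k_1a,\ldots,k_na\}$, and NIP bounds $n$.

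\smallskip
\underline{Claim 2}: $\pi(S\cap[\phi])\subseteq X^*$.

Proof: Let $q\in S\cap[\phi]$ and let $U$ be an open neighborhood of $\pi(q)$. By continuity of $\pi$, there is $\theta\in q$ implying $\phi$ with $\pi([\theta])\subseteq U$. Since $\pi(g\cdot p)=\bar g$ for all $g$, we have $d_p(\theta)\subseteq X\cap U$. As $q\in S$, some translate of $\theta$ belongs to $p$, whence $h(X\cap U)\geq\mu_p(\theta)>0$.

\smallskip
Claim 2 for $\phi$ and for $\neg\phi$ gives $E_\phi\subseteq X^*\cap(X^c)^*$. This set is null by Claim 1 and Theorem \ref{th_support}.
\end{proof}

\end{document}
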